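\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\Mat}{\mathop{\rm Mat}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
Harmonic potentials, generalized symmetries\\ and conservation laws of linear elastostatics
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We show that the Lam\'e system of three-dimensional isotropic elastostatics is equivalent
to three uncoupled Laplace equations via explicit, mutually inverse differential operators.
Hence, in every domain, its solutions correspond bijectively to triples of harmonic functions.
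The only exception is the nonphysical case $3\lambda+7\mu=0$, where no such equivalence exists.
The construction extends to the Stokes system and to higher dimensions.
As a result, we find the generalized symmetries and the local conservation laws of the Lam\'e system in all orders.
Outside the exceptional case, its complexified algebra of symmetry operators
is the algebra of $3\times3$ matrices over the even part of the second Weyl algebra.
We also solve both classification problems for generic anisotropic materials,
for which the algebra of symmetry operators turns out not to be finitely generated.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Conservation laws of elastostatics are the source of the path-independent integrals used in the mechanics of cracks and defects.
Knowles and Sternberg~\cite{know1972} derived the classical ones from point symmetries by means of Noether's theorem.
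Olver~\cite{olve1984} discovered that generalized symmetries produce further laws.
He classified the conservation laws of linear isotropic elastostatics that involve at most first derivatives of the displacement,
and later treated planar anisotropic media~\cite{olve1988}; see also~\cite{hatf1998}.
Classifications without a bound on the order are known for some other basic models,
such as the symmetries of the Laplace equation~\cite{east2005,shap1992}
and, very recently, the symmetries and conservation laws of the incompressible Euler equations~\cite{shev2026}.
To the best of our knowledge, the problem has remained open for three-dimensional elastostatics,
both isotropic and anisotropic.

In the isotropic case, the displacement~$u$ satisfies the Lam\'e system
\begin{gather}\label{eq:Lame}
\mu\Delta u+(\lambda+\mu)\nabla\dv u=0,\qquad \mu(\lambda+2\mu)\ne0,
\end{gather}
and the above problem proves to be tied to a much older one:
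can the general solution of~\eqref{eq:Lame} be expressed through three harmonic functions?
The representation of Papkovich~\cite{papk1932} and Neuber~\cite{neub1934} contains four of them,
and it was initially believed that one can always be dropped.
Eubanks and Sternberg~\cite{euba1956} justified this for domains that are convex in one direction
and, apart from special values of Poisson's ratio, for star-shaped domains.
Conditions of this kind cannot simply be omitted; see~\cite{tran1989} and, for a review, \cite{gurt1972}.
Naghdi and Hsu~\cite{nagh1961} reached three harmonic functions at the price of a volume integral over the body.
We are not aware of an earlier differential representation by three harmonic functions
that is complete and unique in every domain.

We solve both problems using the idea by which Popovych, Koval and Popovych~\cite{popo2024}
described the generalized symmetries of the Kolmogorov equation.
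Instead of counting solutions of determining equations order by order,
they studied the associative algebra generated by Lie-symmetry operators,
including the relations that hold only on solutions.
They identified it with the second Weyl algebra and then drew on ring theory and algebraic geometry.
We apply this idea to the Laplace equation and regard the Lam\'e system as a \emph{module} over the resulting algebra~$A$.
A classical substitution turns~\eqref{eq:Lame} into four Laplace equations
with a single constraint whose coefficients are Lie-symmetry operators.
A quadratic relation in~$A$ shows that this constraint can be solved without integration.
Since $A$ is a real form of the even part of the second Weyl algebra,
the known properties of the latter then give the structure of the symmetry algebra.
They also show that the reduction is impossible for $3\lambda+7\mu=0$,
the case in which Olver found additional conformal symmetries.

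Some other ingredients are borrowed as well.
The linearity of generalized symmetries of linear equations goes back to Shapovalov and Shirokov~\cite{shap1992}.
Completing a unimodular row with a unimodular proper subrow is a standard device,
applied to differential systems over Weyl algebras in~\cite{quad2007}.
Our treatment of anisotropic media adapts to modules
the computation of differential operators on cones over curves in~\cite{bern1972,vigu1974}.

The paper has the following structure.
Section~\ref{sec:Operators} collects general facts on symmetry operators and the required properties of~$A$.
The reduction to Laplace equations is carried out in Section~\ref{sec:Potentials}.
Generalized symmetries of isotropic and anisotropic media are found in Sections~\ref{sec:GenSyms} and~\ref{sec:Anisotropic},
and conservation laws in Section~\ref{sec:CLs}.
Section~\ref{sec:Conclusion} discusses the cases that are left open.

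\section{Symmetry operators}\label{sec:Operators}

Let $x$ run through a domain in~$\mathbb R^n$, $n\geqslant3$.
We identify $R:=\mathbb R[\p_1,\dots,\p_n]$ with the ring of polynomials in $\xi=(\xi_1,\dots,\xi_n)$.
To a system $\mathrm Lu=0$, where $\mathrm L$ is an $m\times m$ matrix over~$R$, we attach the module $M:=R^m/R^m\mathrm L$.
We call the system \emph{admissible} if it is homogeneous for some weights of the unknowns, so that $M$ is graded,
and $\det\mathrm L$ is a nonzero constant multiple of~$p^r$, $r\geqslant1$,
where $p$ is a form of degree at least two with ${\rm d}p\ne0$ on $\mathbb C^n\setminus\{0\}$.
The cone $\mathcal C:=\{\xi\in\mathbb C^n\mid p(\xi)=0\}$ is then irreducible, and we put $O:=\mathbb C[\xi]/(p)$.

The variables~$x$ and a homogeneous basis of~$M$ are coordinates on the infinitely prolonged system.
Since $M$ is graded, each finite jet on it is the jet of a polynomial solution.
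A \emph{generalized symmetry} is identified with its characteristic, that is,
with an $m$-tuple~$Q$ of smooth functions of finitely many of these coordinates such that $\mathrm LQ=0$,
where $\mathrm L$ acts by total derivatives~$\mathrm D_i$.
A \emph{symmetry operator} is a matrix differential operator that maps solutions to solutions.
Modulo operators annihilating all solutions, symmetry operators form an associative algebra~$\Upsilon$.
The order of an element of~$\Upsilon$ is the least order of its representatives,
and $\Upsilon^k$ denotes the space of elements of order at most~$k$.

\begin{lemma}\label{lem:Linearity}
Each generalized symmetry of an admissible system has the form $Q=\mathrm Tu+g$,
where $\mathrm T$ is a symmetry operator with polynomial coefficients and $g$ is a solution.
\end{lemma}

\begin{proof}
We complexify~$M$. It has a free resolution of length one and is annihilated by~$p^r$, so its only associated prime is~$(p)$.
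The kernels of the powers of~$p$ thus filter~$M$ with quotients that embed in free $O$-modules.
Hence a polynomial that does not vanish identically on~$\mathcal C$ (resp.\ on $\mathcal C\times\mathcal C$)
acts injectively on~$M$ (resp.\ on $M\otimes_{\mathbb C}M$).
Moreover, $\mathcal C+\eta\ne\mathcal C$ for $\eta\ne0$ because the origin is the only singular point of~$\mathcal C$.

Each component~$q$ of~$Q$ satisfies $p(\mathrm D)^rq=0$.
The Hessian~$\Psi$ of~$q$ with respect to the jet coordinates takes values in $M\otimes M$,
and the Hessian of $\mathrm D_iq$ is $(\mathrm D_i+\xi_i+\eta_i)\Psi$,
where $\xi$ and~$\eta$ act on the first and the second factor.
The component of~$\Psi$ of highest degree is therefore annihilated by $p(\xi+\eta)^r$.
It follows that $\Psi=0$, i.e., $Q$ is affine in the jet coordinates.

The linear part of~$q$ is a function $v(x)$ with values in a finite-dimensional subspace of~$M$, and $p(\xi+\p)^rv=0$.
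This is a constant-coefficient system $\mathrm B(\p)v=0$ whose matrix $\mathrm B(\eta)$ is injective for all $\eta\in\mathbb C^n\setminus\{0\}$.
The maximal minors of $\mathrm B(\p)$ annihilate~$v$.
By the Nullstellensatz, the ideal generated by them contains all monomials of some degree, so $v$ is a polynomial.
\end{proof}

\begin{corollary}\label{cor:Fourier}
For an admissible system, the map $x^I\p^J\mapsto\xi^J\p_\xi^I$, combined with matrix transposition,
induces an anti-isomorphism of~$\Upsilon$ onto the ring $D(M)$ of differential operators on the $R$-module~$M$.
The order of the image is the least degree in~$x$ of a representative.
\end{corollary}

\begin{proof}
An operator~$\mathrm T$ with polynomial coefficients is a symmetry operator if and only if
$\mathrm L\mathrm T=\tilde{\mathrm T}\mathrm L$ for some~$\tilde{\mathrm T}$.
This means that its image preserves the submodule $\mathrm L^{\mathsf T}R^m$ of the module~$R^m$ of columns.
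Similarly, $\mathrm T$ annihilates all solutions if and only if its image maps $R^m$ into this submodule.
Every differential operator on $M\simeq R^m/\mathrm L^{\mathsf T}R^m$ lifts to an operator of the same order on the free module~$R^m$.
\end{proof}

Denote by~$A$ the algebra~$\Upsilon$ of the Laplace equation. It contains the Lie-symmetry operators
\begin{gather*}
\mathrm P_i:=\p_i,\quad
\mathrm J_{ij}:=x_i\p_j-x_j\p_i,\quad
\mathrm E:=x\cdot\nabla,\quad
\mathrm K_i:=x_i(2\mathrm E+n-2)-|x|^2\p_i.
\end{gather*}
By~\cite{east2005,shap1992}, they generate~$A$,
and $A^k/A^{k-1}$ is isomorphic to the space of conformal Killing tensors of valence~$k$.
For $n=3$, this space has dimension $\binom{2k+3}3$.
From now on, the index~$\alpha$ runs from~1 to~$n-1$. We put
\begin{gather*}
\chi(s):=(2s+n)(s+n-2),\quad
\beta(s):=(s+n-1)\chi(s),\quad
\mathrm S_\alpha:=\mathrm K_\alpha(\mathrm E+n-1)+\mathrm J_{\alpha n}\mathrm K_n.
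\end{gather*}

\begin{lemma}\label{lem:Relations}
The relations $\sum_i\mathrm P_i\mathrm K_i=\chi(\mathrm E)$ and $\sum_\alpha\mathrm P_\alpha\mathrm S_\alpha=\beta(\mathrm E)$ hold in~$A$.
\end{lemma}

\begin{proof}
We have the operator identities
\begin{gather*}
\sum_i\mathrm P_i\mathrm K_i=(\mathrm E+n)(2\mathrm E+n-2)-2\mathrm E-|x|^2\Delta=\chi(\mathrm E)-|x|^2\Delta,\\
\sum_\alpha\mathrm P_\alpha\mathrm J_{\alpha n}=(\mathrm E+n-1)\mathrm P_n-x_n\Delta.
\end{gather*}
The first one gives the first relation.
Since $\mathrm E$ commutes with each $\mathrm P_i\mathrm K_i$, the second one gives
$\sum_\alpha\mathrm P_\alpha\mathrm S_\alpha=(\mathrm E+n-1)\sum_i\mathrm P_i\mathrm K_i=\beta(\mathrm E)$ in~$A$.
\end{proof}

Let $\mathrm W=\mathrm W^+\oplus\mathrm W^-$ be the second Weyl algebra over~$\mathbb C$, split into its even and odd parts.
Its generators are $z_1$, $z_2$ and $\zeta_j:=\p/\p z_j$, $j=1,2$.
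The next lemma combines known facts.

\begin{lemma}\label{lem:Weyl}
For $n=3$, there is an isomorphism $A\otimes\mathbb C\simeq\mathrm W^+$ that maps $\mathrm P_1$, $\mathrm P_2$, $\mathrm P_3$
to a basis of the quadratic forms in $(z_1,z_2)$ and $\mathrm E$ to $-\frac12(z_1\zeta_1+z_2\zeta_2)-1$.
The algebra~$A$ is simple, Noetherian and of global dimension two.
The group $K_0(\mathrm W^+)$ is free with basis $[\mathrm W^+]$,~$[\mathrm W^-]$.
\end{lemma}

\begin{proof}
The cone $\xi_1^2+\xi_2^2+\xi_3^2=0$ is $\mathbb C^2/\{\pm1\}$, and its ring of differential operators is~$\mathrm W^+$~\cite{kant1977}.
The anti-isomorphism of Corollary~\ref{cor:Fourier} maps $\mathrm P_i$ to~$\xi_i$
and $\mathrm E$ to $\xi\cdot\p_\xi=\frac12(z_1\zeta_1+z_2\zeta_2)$.
We compose it with the anti-automorphism $z_j\mapsto z_j$, $\zeta_j\mapsto-\zeta_j$.

The ring~$\mathrm W^+$ is Morita equivalent to the skew group ring $\mathrm W\rtimes\mathbb Z_2$,
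which is simple, Noetherian and of global dimension two.
By Quillen's theorem on filtered rings, induction from the group algebra of~$\mathbb Z_2$ is an isomorphism on~$K_0$.
See \cite[Chapters~7 and~12]{mcco2001} for these results.
The two characters of~$\mathbb Z_2$ correspond to the modules~$\mathrm W^\pm$.
The three listed ring properties descend from $A\otimes\mathbb C$ to~$A$.
\end{proof}

\section{Harmonic potentials}\label{sec:Potentials}

We call a system a \emph{retract} of $k$ Laplace equations if there are linear differential operators~$\mathrm F$ and~$\mathrm G$
such that $\mathrm F$ maps its solutions to $k$-tuples of harmonic functions,
$\mathrm G$ maps all such tuples to its solutions, and $\mathrm G\mathrm F=1$ on solutions.
If, in addition, $\mathrm F\mathrm G=1$ on harmonic tuples, then the system is \emph{equivalent} to $k$ Laplace equations.

For $\lambda+\mu=0$, the system~\eqref{eq:Lame} is already uncoupled. Otherwise, we write it as
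\begin{gather}\label{eq:LameStokes}
\Delta u+2\nabla\phi=0,\quad \dv u=\varepsilon\phi,
\end{gather}
where $\varepsilon:=2\mu/(\lambda+\mu)\ne-2$.
We also allow the value $\varepsilon=0$, which gives the Stokes system with the pressure~$-2\phi$.
The system~\eqref{eq:LameStokes} is admissible since its determinant is $-(\varepsilon+2)\Delta^n$.

Put $\tau:=1$ if $\varepsilon=-1$ and $\tau:=0$ otherwise, and let $\gamma(s):=s+n+\varepsilon+\tau\chi(s)$.
For $\tau=0$, the following substitution is classical.

\begin{lemma}\label{lem:Constraint}
The substitution $h_i=u_i+x_i\phi+\tau\mathrm K_i\phi$ maps the solutions of~\eqref{eq:LameStokes} bijectively
onto the tuples $(h,\phi)$ of $n+1$ harmonic functions with $\dv h=\gamma(\mathrm E)\phi$.
\end{lemma}

\begin{proof}
The system~\eqref{eq:LameStokes} implies $(\varepsilon+2)\Delta\phi=0$.
If $\phi$ is harmonic, then $\Delta h=\Delta u+2\nabla\phi$ and, by Lemma~\ref{lem:Relations},
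$\dv h-\gamma(\mathrm E)\phi=\dv u-\varepsilon\phi$.
\end{proof}

At the roots $-n/2$, $2-n$ and $1-n$ of~$\beta$, the polynomial~$\gamma$ takes the values
$\varepsilon+n/2$, $\varepsilon+2$ and $\varepsilon+1+\tau(n-2)$, respectively. The last two are nonzero.
Hence for $\varepsilon\ne-n/2$ we can fix real polynomials~$a$ and~$b$ such that
\begin{gather}\label{eq:Bezout}
\beta a-\gamma b=1.
\end{gather}

\begin{theorem}\label{thm:Equivalence}
If $n\geqslant3$ and $\varepsilon\notin\{-2,-n/2\}$, then the system~\eqref{eq:LameStokes} is equivalent to $n$ Laplace equations.
On any open subset of~$\mathbb R^n$, its solutions are obtained, each exactly once,
from the tuples $(f_1,\dots,f_n)$ of harmonic functions by the formulas
\begin{gather}\label{eq:G}
\begin{split}
&h_n=\sum_\alpha\p_\alpha f_\alpha-\gamma(\mathrm E)f_n,\quad w=h_n+\p_nh_n,\\
&h_\alpha=f_\alpha-\mathrm S_\alpha a(\mathrm E)w,\quad
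\phi=f_n-b(\mathrm E)w,\quad
u_i=h_i-x_i\phi-\tau\mathrm K_i\phi.
\end{split}
\end{gather}
With $h$ as in Lemma~\ref{lem:Constraint} and $w=h_n+\p_nh_n$, the inverse map is
\begin{gather}\label{eq:F}
f_\alpha=h_\alpha+\mathrm S_\alpha a(\mathrm E)w,\quad f_n=\phi+b(\mathrm E)w.
\end{gather}
\end{theorem}

\begin{proof}
All the operators that relate $f$ to $(h,\phi)$ belong to~$A$ and thus preserve harmonicity.
Let $h_n$ be any harmonic function and $w:=h_n+\p_nh_n$.
For this fixed~$h_n$, the formulas~\eqref{eq:F} define a bijection between harmonic tuples $(h_1,\dots,h_{n-1},\phi)$ and harmonic tuples~$f$.
By Lemma~\ref{lem:Relations} and~\eqref{eq:Bezout},
\[
\sum_\alpha\p_\alpha f_\alpha-\gamma(\mathrm E)f_n
=\sum_\alpha\p_\alpha h_\alpha-\gamma(\mathrm E)\phi+w
=\big(\dv h-\gamma(\mathrm E)\phi\big)+h_n.
\]
The constraint of Lemma~\ref{lem:Constraint} is therefore equivalent to the first formula in~\eqref{eq:G}.
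This formula determines~$h_n$ and imposes no condition on~$f$.
\end{proof}

\begin{remark}
Let $n=3$, and let $\nu\in(-1,\frac12]$ be Poisson's ratio, so that $\varepsilon=2-4\nu$.
Then $\tau=0$, $\gamma(s)=s+5-4\nu$, and we can take
\[
a=-\frac1{4(1-\nu)(3-4\nu)(7-8\nu)},\quad
b(s)=a\big(2s^2+(8\nu-1)s+32\nu^2-44\nu+18\big).
\]
Both the maps~\eqref{eq:G} and~\eqref{eq:F} are then of order at most four.
\end{remark}

For $n=3$, the excluded value $\varepsilon=-3/2$ corresponds to $3\lambda+7\mu=0$.

\begin{theorem}\label{thm:Exceptional}
For $n=3$ and $3\lambda+7\mu=0$, the system~\eqref{eq:Lame} is a retract of sixteen Laplace equations.
It is not equivalent to three Laplace equations on any domain.
\end{theorem}

\begin{proof}
We identify vectors with imaginary quaternions and put $\mathrm N:=\sum_ie_i\p_i$.
A quaternion-valued function~$\psi$ is called monogenic if $\mathrm N\psi=0$.
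For a scalar function~$f$ and a vector field~$u$, we have
\[
\mathrm N(f+u)=-3\sigma+\omega\quad\mbox{with}\quad\sigma:=\tfrac13\dv u,\quad\omega:=\nabla f+\curl u.
\]
The function $\sigma+\omega$ is monogenic if and only if $\Delta f=0$ and $\Delta u=\frac43\nabla\dv u$,
and the latter equation is~\eqref{eq:Lame}.
On the other hand, any monogenic $\psi_2=\sigma+\omega$ satisfies $\mathrm N(\psi_2x)=\sum_ie_i\psi_2e_i=-3\sigma+\omega$.
Thus, the formula $f+u=\psi_1+\psi_2x$ is a bijection, differential in both directions,
between pairs $(\psi_1,\psi_2)$ of monogenic functions
and pairs consisting of a harmonic function~$f$ and a solution~$u$.

It now suffices to represent the system $\mathrm N\psi=0$ as a retract of eight Laplace equations.
If $\psi$ is monogenic, then $\psi$ and~$x\psi$ are harmonic.
The identity $\mathrm N(xg)=-(2\mathrm E+3)g-x\mathrm Ng$ shows that
\[
(g_1,g_2)\mapsto-\tfrac12\big((2\mathrm E+1)g_1+x\mathrm Ng_1+\mathrm Ng_2\big)
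\]
maps pairs of harmonic quaternion-valued functions to monogenic ones and maps $(\psi,x\psi)$ to~$\psi$.

We turn to the second claim.
The operators that take a harmonic function to a solution of~\eqref{eq:Lame} form a right $A$-module~$\Pi$.
An equivalence with three Laplace equations would imply $\Pi\simeq A^3$.
By Lemma~\ref{lem:Constraint}, $\Pi$ is the kernel of the map
\[
\rho\colon A^4\to A,\quad(\mathrm T_1,\dots,\mathrm T_4)\mapsto\sum_{i=1}^3\mathrm P_i\mathrm T_i-(\mathrm E+\tfrac32)\mathrm T_4.
\]
We complexify and apply Lemma~\ref{lem:Weyl}.
The module $X:=\mathrm W^+/\sum_i\mathrm P_i\mathrm W^+$ has a basis of even monomials $z^I\zeta^J$ with $|I|\leqslant1$.
Those with $|I|=1$ span a submodule $X'\simeq V\oplus V$, where $V:=\mathrm W^-/(z_1\mathrm W^++z_2\mathrm W^+)$.
Left multiplication by~$\mathrm E$ is an endomorphism of~$X$ that acts as $-\frac32$ on~$X'$ and as $-1$ on~$X/X'$.
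Hence the cokernel of~$\rho$ is $V\oplus V$.
The Koszul resolution $0\to\mathrm W^-\to(\mathrm W^+)^2\to\mathrm W^-\to V\to0$ gives
\[
[\Pi\otimes\mathbb C]=3[\mathrm W^+]+2[V]=4[\mathrm W^-]-[\mathrm W^+]\ne3[\mathrm W^+]
\]
in $K_0(\mathrm W^+)$. Therefore, $\Pi\not\simeq A^3$.
\end{proof}

The first claim of Theorem~\ref{thm:Exceptional} is an instance of a general fact.
It applies to every homogeneous rotation-invariant elliptic square system with constant coefficients in three variables.

\begin{theorem}\label{thm:Retract}
For $n=3$, each admissible system with $p=|\xi|^2$ is a retract of finitely many Laplace equations,
with operators~$\mathrm F$ and~$\mathrm G$ having polynomial coefficients.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the ring of differential operators in~$x$ with polynomial coefficients,
$H:=\mathcal D/\mathcal D\Delta$ and $N:=\mathcal D^m/\mathcal D^m\mathrm L$.
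We should show that the left module~$N$ is a direct summand of some~$H^k$.
On both~$H$ and~$N$, the operator~$\Delta$ acts locally nilpotently. We call such modules torsion modules.
Put $\Gamma X:=\Hom(H,X)=\ker(\Delta|_X)$.
The subscript~$i$ will denote the localization at the powers of~$\p_i$, which commutes with~$\Gamma$.

We first use Kashiwara's argument.
The element $t:=\frac12x_i\p_i^{-1}$ of~$\mathcal D_i$ satisfies $[\Delta,t]=1$.
Hence any torsion $\mathcal D_i$-module~$X$ equals $\bigoplus_{j\geqslant0}t^j\,\Gamma X$, and $\Delta$ is surjective on it.
It follows that $\Gamma$ is exact and faithful on such modules.
The matrix~$\mathrm L$ is also surjective on~$X^m$, so the functor $\Hom(N_i,\cdot)=\ker\mathrm L$ is exact on them as well.
The module~$N_i$ is generated by finitely many elements of~$\Gamma N_i$.
It is thus a quotient, and hence a direct summand, of some~$H_i^k$.

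Let $X$ be a finitely generated $\mathcal D$-module such that each~$X_i$ admits a split injection into some~$H_i^k$.
Right multiplication by~$\p_i$ is an automorphism of~$H_i$.
After composing with a high power of it, the injection maps $X$ into~$H^k$.
Combining these maps for $i=1,2,3$, we obtain a homomorphism from~$X$ to a sum of copies of~$H$
whose three localizations are split injections.
Its cokernel satisfies the same assumption as~$X$.
Applying this construction to~$N$ and then to the cokernel, we get a complex
\[
0\to N\to H^k\stackrel d\to H^l
\]
that is exact after each localization.

The ring $B:=\Gamma H$ is opposite to~$A$.
By Lemma~\ref{lem:Weyl}, the kernel~$\Pi'$ of $\Gamma d\colon B^k\to B^l$ is finitely generated and projective.
Therefore, $N':=\Pi'\otimes_BH$ is a direct summand of a finite sum of copies of~$H$, and $\Gamma N'=\Pi'$.
The complex $0\to N'\to H^k\to H^l$ becomes exact under~$\Gamma$, so it too is exact after each localization.
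Thus, both~$N$ and~$N'$ map to $Z:=\ker d$, and these maps are isomorphisms after each localization.

The module~$M$ is Cohen--Macaulay of dimension two, and $\xi_1$ and~$\xi_2$ vanish simultaneously on~$\mathcal C$ only at the origin.
Hence $(\p_1^j,\p_2^j)$ is a regular sequence on~$M$ for any $j\geqslant1$.
The degree in~$x$ filters the $R$-module~$N$ with quotients that are sums of copies of~$M$.
So this sequence is regular on~$N$, likewise on~$H$, and thus on~$N'$.
In particular, $N$ embeds in~$Z$.
For $y\in Z$, choose $j$ with $\p_1^jy,\p_2^jy\in N$.
By regularity, $\p_1^jy=\p_1^jy'$ for some $y'\in N$, and then $y=y'$ since $\p_1$ is injective on~$H^k$.
The same argument applies to~$N'$, and we conclude that $N\simeq Z\simeq N'$.
\end{proof}

\section{Generalized symmetries of isotropic media}\label{sec:GenSyms}

In this section, $u$ denotes the entire tuple of unknowns,
and $(\mathrm F,\mathrm G)$ is the pair of operators constructed for the system in Section~\ref{sec:Potentials}.

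\begin{theorem}\label{thm:GenSyms}
Let $n\geqslant3$ and $\varepsilon\notin\{-2,-n/2\}$.
The generalized symmetries of the system~\eqref{eq:LameStokes} are exactly the tuples
\[
Q=\mathrm G\mathrm T\mathrm Fu+g,
\]
where the matrix $\mathrm T\in\Mat_n(A)$ and the solution~$g$ are arbitrary and are uniquely determined by~$Q$.
The map $\mathrm T\mapsto\mathrm G\mathrm T\mathrm F$ is an isomorphism of $\Mat_n(A)$ onto~$\Upsilon$.
For the systems of Theorems~\ref{thm:Exceptional} and~\ref{thm:Retract}, the same holds with
$e\Mat_k(A)e$ in place of $\Mat_n(A)$, where $e:=\mathrm F\mathrm G\in\Mat_k(A)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Linearity}, it suffices to describe~$\Upsilon$.
Since $\mathrm G\mathrm F=1$ on solutions, $e$ is an idempotent,
and $\mathrm U\mapsto\mathrm F\mathrm U\mathrm G$ is a homomorphism from~$\Upsilon$ to $e\Mat_k(A)e$
with the inverse $\mathrm T\mapsto\mathrm G\mathrm T\mathrm F$.
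In the setting of Theorem~\ref{thm:Equivalence}, we have $k=n$ and $e=1$.
\end{proof}

\begin{corollary}\label{cor:Structure}
For $n=3$, the algebra~$\Upsilon$ of the Lam\'e system is simple, Noetherian and finitely generated.
If $3\lambda+7\mu\ne0$, then $\Upsilon\otimes\mathbb C\simeq\Mat_3(\mathrm W^+)$ and $\dim\Upsilon^k=3k^4+O(k^3)$.
\end{corollary}

\begin{proof}
Since $A$ is simple, $1=\sum_j\mathrm A_je\mathrm B_j$ for some matrices~$\mathrm A_j$ and~$\mathrm B_j$ over~$A$.
Hence $\Upsilon$ is Morita equivalent to~$A$ and thus simple and Noetherian.
It is generated by the elements $e\mathrm A_je$, $e\mathrm B_je$ and $e\mathrm B_j\mathrm T\mathrm A_le$,
where $\mathrm T$ runs through a finite generating set of the matrix algebra.
For $3\lambda+7\mu\ne0$, the isomorphism of Theorem~\ref{thm:GenSyms} changes orders by a bounded amount,
and $9\dim A^k=9\sum_{j\leqslant k}\binom{2j+3}3=3k^4+O(k^3)$.
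\end{proof}

\begin{remark}
For every isotropic material with positive strain energy, all symmetry operators are thus generated
by the images of the nine matrix units and of the ten generators of the conformal algebra.
In particular, the Lam\'e system has a hidden symmetry algebra ${\rm gl}(3,\mathbb R)\oplus{\rm so}(4,1)$.
\end{remark}

\section{Generalized symmetries of anisotropic media}\label{sec:Anisotropic}

For a homogeneous material with the elasticity tensor~$c_{ijkl}$ in three dimensions,
the equilibrium equations are $\mathrm Lu=0$ with $\mathrm L_{ik}=\sum_{j,l}c_{ijkl}\p_j\p_l$.
We call the material \emph{generic} if the sextic $p:=\det\mathrm L(\xi)$ satisfies ${\rm d}p\ne0$ on $\mathbb C^3\setminus\{0\}$,
and we denote by~$Y$ the smooth curve $p=0$ in~$\mathbb{CP}^2$.

This condition is Zariski open, and it is not void.
Indeed, cubic crystals give the matrices $\mathrm L(\xi)={\rm diag}(|\xi|^2+\kappa\xi_i^2)+c\,\xi\xi^{\mathsf T}$, for which
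\[
p=(1+\kappa+c)\sigma_1^3+(\kappa^2+2c\kappa)\sigma_1\sigma_2+(\kappa^3+3c\kappa^2)\sigma_3,
\]
where $\sigma_1$, $\sigma_2$, $\sigma_3$ are the elementary symmetric functions of $\xi_1^2$, $\xi_2^2$, $\xi_3^2$.
For $\kappa=2^{1/3}-2$ and $c=-\kappa(1+\kappa)/(2+3\kappa)$, this is a nonzero multiple of $\xi_1^6+\xi_2^6+\xi_3^6$.
Hence almost all positive definite elasticity tensors are generic.

\begin{theorem}\label{thm:Anisotropic}
For a generic material, the algebra $\Upsilon\otimes\mathbb C$ has a basis that is compatible with the filtration by order
and consists of the operators $\mathrm E^l$ and $\mathrm E^l\mathrm X_{i,s}$, $i,l\geqslant0$.
Here $s$ runs through bases of the homogeneous components~$O_d$ of~$O$, $d\geqslant1$,
the operator~$\mathrm X_{i,s}$ has degree~$i$ in~$x$ and order $d+4i$, and $\mathrm X_{0,s}=s(\p)$.
Therefore,
\begin{gather}\label{eq:Series}
\sum_{k\geqslant0}\dim(\Upsilon^k/\Upsilon^{k-1})\,q^k
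=\frac1{1-q}\left(1+\frac1{1-q^4}\left(\frac{1-q^6}{(1-q)^3}-1\right)\right).
\end{gather}
The algebra~$\Upsilon$ is not finitely generated.
\end{theorem}

\begin{proof}
We complexify and work in $D(M)$, see Corollary~\ref{cor:Fourier}.
Since ${\rm d}p\ne0$, the matrix $\mathrm L(\xi)$ has corank one on $\mathcal C\setminus\{0\}$.
As $M$ has depth two, $M=\bigoplus_jH^0(Y,\mathcal M(j))$ for a line bundle~$\mathcal M$ on~$Y$,
and $D(M)$ is the ring of algebraic differential operators on the pullback of~$\mathcal M$ to $\mathcal C\setminus\{0\}$.
This ring is graded, an operator having weight~$w$ if it raises degrees by~$w$.
An element of weight~$w$ and order~$j$ in $D(M)$ corresponds to a symmetry operator of order $w+j$.
The image~$\theta$ of~$\mathrm E$ acts on~$M_j$ as multiplication by~$j$.

Choose a local coordinate~$y$ on~$Y$, a linear form~$t$ as the fiber coordinate of the cone, and a local generator of~$\mathcal M$.
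An operator of weight~$w$ then reads
\[
t^w\sum_{i,l}a_{il}(y)\,\p_y^i\theta^l.
\]
We call the largest~$i$ in this sum the \emph{height} of the operator.
The canonical bundle of~$Y$ is $\mathcal K=\mathcal O(3)$.
Hence the leading coefficients $a_{il}$, $l\geqslant0$, of an operator of height~$i$
are global sections of $\mathcal O(w)\otimes\mathcal K^{-i}=\mathcal O(d)$ with $d:=w-3i$.
In particular, $d\geqslant0$.

Suppose that $d=0$ and $i\geqslant1$. Then the leading coefficients are constants.
For all but finitely many integers~$j$, setting $\theta=j$ gives a differential operator
$\mathcal M(j)\to\mathcal M(j)\otimes\mathcal K^i$ of order~$i$ with nowhere vanishing symbol.
It defines a holomorphic connection on the bundle of $(i-1)$-jets of $\mathcal M(j)$.
The degree $i\deg\mathcal M(j)+\binom i2\deg\mathcal K$ of this bundle must then vanish,
which is possible for at most one~$j$.
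Therefore, $d=0$ occurs only for polynomials in~$\theta$.

Let $d\geqslant1$. The coefficient~$a_{i0}$ maps the sheaf of operators of weight~$w$ and order at most~$i$ onto~$\mathcal O(d)$.
The kernel is filtered by height, and the quotients are sums of bundles $\mathcal O(d+3j)$, $j\geqslant1$.
These bundles have no first cohomology since $d+3j>3$.
Hence each $s\in O_d=H^0(Y,\mathcal O(d))$ lifts to an operator~$X_{i,s}$ of weight $d+3i$ and order~$i$.

Induction on the height shows that the operators~$\theta^l$ and~$X_{i,s}\theta^l$ span $D(M)$.
Their principal symbols are linearly independent, as is seen from the terms of highest degree in~$\p_y$.
The corresponding symmetry operators have the orders~$l$ and $d+4i+l$.
This proves the claim on the basis, and~\eqref{eq:Series} follows from $\sum_d(\dim O_d)q^d=(1-q^6)/(1-q)^3$.

Finally, there are no operators of negative weight, those of weight zero have height zero,
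and those of weight $w>0$ have height at most $(w-1)/3$.
A product of weight~$w$ with at least two factors of positive weight thus has height at most $(w-2)/3$.
Consequently, for $s\in O_1$ and any~$i$, the operator~$X_{i,s}$, which has weight $3i+1$ and height~$i$,
does not belong to the subalgebra generated by the operators of lower weight.
\end{proof}

\begin{remark}
The series~\eqref{eq:Series} begins with $1+4q+10q^2+20q^3+35q^4+59q^5$.
Up to order four, all symmetry operators are generated by the translations and the dilation.
Three new generators appear in each of the orders $5,9,13,\dots$.
\end{remark}

\section{Generalized symmetries and conservation laws}\label{sec:CLs}

As usual, local conservation laws are conserved currents modulo trivial ones \cite[Section~4.3]{olve1993}.
Consider an admissible system with $\mathrm L=\sum_{j,l}C^{jl}\p_j\p_l$, where $(C^{jl})^{\mathsf T}=C^{lj}$.
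This covers~\eqref{eq:Lame}, generic anisotropic media and uncoupled Laplace equations.
The Betti current
\[
\mathcal B_j(u,v):=\sum_l\big(v\cdot C^{jl}\p_lu-u\cdot C^{jl}\p_lv\big)
\]
has the divergence $v\cdot\mathrm Lu-u\cdot\mathrm Lv$.
For a symmetry operator~$\mathrm T$ with $\mathrm L\mathrm T=\tilde{\mathrm T}\mathrm L$,
we put $\mathrm T^*:=\tilde{\mathrm T}^\dagger$, where the dagger denotes the formal adjoint.
Since $\mathrm L\mathrm T^*=\mathrm T^\dagger\mathrm L$, this defines an order-preserving involution of~$\Upsilon$.

\begin{lemma}\label{lem:Betti}
The map $(\mathrm T,g)\mapsto\mathcal B(u,\frac12\mathrm Tu+g)$ is an isomorphism
from the space of pairs of an operator $\mathrm T\in\Upsilon$ with $\mathrm T^*=-\mathrm T$ and a solution~$g$
onto the space of conservation laws.
\end{lemma}

\begin{proof}
The system has a Kovalevskaya form in suitable coordinates.
Hence two conserved currents are equivalent if and only if their characteristics coincide on solutions \cite[Theorem~4.26]{olve1993}.
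The characteristic of $\mathcal B(u,\frac12\mathrm Tu+g)$ is $\frac12(\mathrm T-\mathrm T^*)u+g=\mathrm Tu+g$, which proves injectivity.

Conversely, let $Q\cdot\mathrm Lu$ be a total divergence.
The Euler operator gives $\mathrm LQ+(Q')^\dagger\mathrm Lu=0$, where $Q'$ is the Fr\'echet derivative of~$Q$.
So $Q$ is a generalized symmetry, and $Q=\mathrm Tu+g$ on solutions by Lemma~\ref{lem:Linearity}.
The value~$Q'_0$ of~$Q'$ at $u=0$ represents~$\mathrm T$.
Linearizing the last identity at $u=0$, we obtain $\mathrm LQ'_0=-(Q'_0)^\dagger\mathrm L$, i.e., $\mathrm T^*=-\mathrm T$.
\end{proof}

Together with Theorems~\ref{thm:GenSyms} and~\ref{thm:Anisotropic},
Lemma~\ref{lem:Betti} gives all conservation laws of all isotropic and all generic three-dimensional media.
The result can be made more explicit.

\begin{theorem}\label{thm:CLs}
(i) Let $n\geqslant3$ and $\varepsilon\notin\{-2,-n/2\}$, and let $f_1$, \dots, $f_n$ be the differential expressions~\eqref{eq:F}.
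Each conservation law of the system~\eqref{eq:LameStokes} is represented by the current
\[
\sum_{i\leqslant j}\big((\mathrm T_{ij}f_j)\nabla f_i-f_i\nabla(\mathrm T_{ij}f_j)\big)
+\sum_i\big(g_i\nabla f_i-f_i\nabla g_i\big)
\]
for unique $\mathrm T_{ij}\in A$ with $\mathrm T_{ii}^*=-\mathrm T_{ii}$ and unique harmonic functions~$g_i$.
All these currents are conserved.
For $n=3$, the operators~$\mathrm T_{ij}$ of order~$k$ contribute, modulo those of lower order,
$6\binom{2k+3}3$ conservation laws if $k$ is odd and $3\binom{2k+3}3$ if $k$ is even.

(ii) For a generic material, the number of independent quadratic conservation laws with characteristics of order~$k$,
modulo those of lower order, is the coefficient of~$q^k$ in~\eqref{eq:Series} if $k$ is odd, and is zero if $k$ is even.
\end{theorem}

\begin{proof}
If a symmetry operator~$\mathrm T$ of order~$k$ has a scalar principal symbol, then $\tilde{\mathrm T}$ has the same symbol.
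Hence $\mathrm T^*=(-1)^k\mathrm T$ modulo operators of lower order.

(i) The equivalence of Theorem~\ref{thm:Equivalence} identifies the differential functions on the two prolonged systems
and commutes with total derivatives. It therefore identifies their conservation laws.
We apply Lemma~\ref{lem:Betti} to $n$ Laplace equations.
The involution of $\Mat_n(A)$ transposes a matrix and applies the involution of~$A$ to its entries.
Thus, $\mathrm T\mapsto\mathrm T-\mathrm T^*$ maps the upper triangular matrices with skew diagonal entries
bijectively onto all skew matrices, which gives the stated form.
On $\Mat_3(A^k/A^{k-1})$, the skew elements are the symmetric matrices for odd~$k$ and the antisymmetric ones for even~$k$.

(ii) At each point~$x$, the principal symbol of a symmetry operator defines an $R$-linear endomorphism of~$M$.
Since $\mathcal M$ is a line bundle, this endomorphism is the multiplication by an element of~$O$.
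After subtracting a left multiple of~$\mathrm L$, the symbol becomes scalar.
So the involution acts on $\Upsilon^k/\Upsilon^{k-1}$ as $(-1)^k$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The isotropic results rest on the relation $\sum_i\mathrm P_i\mathrm K_i=\chi(\mathrm E)$ between Lie-symmetry operators of the Laplace equation.
The classical ways of removing the fourth harmonic potential invert a single operator of the form $\p_n$ or $\mathrm E+{\rm const}$,
which requires integration along lines or rays and hence a condition on the domain.
In contrast, the row $(\mathrm P_1,\dots,\mathrm P_{n-1},\gamma(\mathrm E))$ has a right inverse within the algebra of symmetry operators.
One consequence is that the Lam\'e systems of all physical isotropic materials and the Stokes system
are equivalent to each other as systems of differential equations.
The equivalence does not uncouple the usual boundary conditions.

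Several questions are not answered here.
For isotropic media, we have counted symmetries exactly by their order in the harmonic potentials,
but only asymptotically by their order in the displacement.
For $n>3$, we have not treated the value $\varepsilon=-n/2$.
Anisotropic materials with a singular characteristic sextic, including transversely isotropic ones, need a separate study,
and so does elastodynamics.

\end{document}
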